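\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sym}{\operatorname{Sym}^2(\R^n)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}

\title[Removable singularities beyond the Riesz characteristic]{Removable singularities for subequations\\ beyond the Riesz characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

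\begin{document}

\begin{abstract}
Harvey and Lawson showed that if a subequation on $\R^n$ has a monotonicity cone $M$ of Riesz characteristic $p$, then closed sets of locally finite Hausdorff $(p-2)$-measure are removable. We introduce a second invariant $\rho\ge p$ of $M$, and use explicit nonlinear potentials to prove removability in dimension $n-(\sqrt{n-\rho}+\sqrt{2\rho/p})^2$. Bounded solutions extend with no continuity assumption.

For $O(n)$-invariant cones with $p\ge\max\{3,\sqrt n\}$, the critical dimension for removability is shown to be comparable to $\rho$, with absolute constants. For $(\lambda,\Lambda)$-uniformly elliptic equations with $p$ bounded below by any number larger than $2$, it has order $n\sqrt{\lambda/\Lambda}$, whereas the Riesz bound is at most $n\lambda/\Lambda$. The critical codimension has order $1+n(1-\lambda/\Lambda)^2$.
\end{abstract}

\maketitle
\tableofcontents

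\section{Introduction}

\noindent{\bf Some Background (The Riesz Characteristic).}
Let $F\subset\Sym$, $n\ge2$, be a subequation which is $M$-monotone, that is, $F+M\subset F$ for a convex cone subequation $M$. The Riesz characteristic of $M$ is
\[
p_M=\sup\{p:\ I-pP_e\in M\ \text{ for all } |e|=1\},
\]
where $P_e$ is the projection onto the line through $e$. Harvey and Lawson \cite[Theorem A]{HL} proved that a closed set of locally finite Hausdorff $(p_M-2)$-measure is removable for $F$-subharmonics which are bounded above across it, and for $F$-harmonics which are continuous across it. The uniformly elliptic case was found independently by Amendola, Galise and Vitolo \cite{AGV}. These proofs superpose radial solutions linearly, so they see $M$ only through $p_M$.

\medskip
The aim here is to find how large removable sets can really be. We call a closed set {\bf $M$-removable} if, for every $M$-monotone $F$, it is removable for $F$-subharmonics bounded above and for bounded $F$-harmonics (Definition \ref{def:rem}). The {\bf critical dimension} $d_M$ is the largest $d\in[0,n]$ such that all closed sets of Hausdorff dimension less than $d$ are $M$-removable.

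The answer is expressed through the polar cone
\[
M^\circ=\{a\in\Sym:\ \tr(aA)\ge0\ \text{ for all }A\in M\},
\]
whose elements are positive semidefinite. With $\|a\|$ the operator norm, one has $p_M=\min \tr a/\|a\|$ over $M^\circ-\{0\}$. We define the {\bf square-root characteristic} of $M$ by
\[
\rho_M=\min_{a\in M^\circ-\{0\}}\frac{(\tr\sqrt a)^2}{\tr a}.
\]
Then $p_M\le\rho_M\le n$, and $\rho_M$ can be much larger than $p_M$. The first result needs neither uniform ellipticity nor invariance.

\begin{thmA}
Let $M$ be a convex cone subequation, $p=p_M$ and $\rho=\rho_M$. Suppose that
\[
d=n-\Big(\sqrt{n-\rho}+\sqrt{2\rho/p}\Big)^2
=\Big(1-\frac2p\Big)\rho-2\sqrt{\frac{2\rho(n-\rho)}{p}}
\]
is positive. Then every closed set of locally finite Hausdorff $d$-measure is $M$-removable.
\end{thmA}

The Riesz bound $d_M\ge p-2$ also holds for our notion of removability (Remark \ref{rem:riesz}). The next theorem shows that $\rho_M$ is the correct invariant. Throughout, $c$ and $C$ denote positive absolute constants unless we say otherwise.

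\begin{thmB}
Suppose $M$ is $O(n)$-invariant. Then some compact set of Hausdorff dimension at most $C(\rho_M+\sqrt n)$ is not $M$-removable. If $p_M\ge\max\{3,\sqrt n\}$, then
\[
c\,\rho_M\ \le\ d_M\ \le\ C\rho_M .
\]
\end{thmB}

The threshold $\sqrt n$ cannot be replaced by anything of smaller order (Example \ref{ex:range}).

The basic application is to the Pucci cone $\cP_{\lambda,\Lambda}$, the set of $A$ with $\tr(aA)\ge0$ whenever $\lambda I\le a\le\Lambda I$. Monotonicity for this cone is $(\lambda,\Lambda)$-uniform ellipticity. Put $\kappa=\lambda/\Lambda<1$, so that the Riesz characteristic is $p=\kappa(n-1)+1$. If $p<2$, the function $|x|^{2-p}$ shows that a point is not removable. We treat every $p>2$.

\begin{thmC}
Let $M=\cP_{\lambda,\Lambda}$.
\begin{enumerate}
\item[(a)] If $n\kappa>2$, then every closed set of locally finite Hausdorff $d$-measure is $M$-removable, where
\[
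d=\frac{4(\sqrt{n\kappa}-\sqrt2)(\sqrt n+\sqrt2)}{(1+\sqrt\kappa)^2}.
\]
\item[(b)] For each $\eta>0$ there is $c_\eta>0$, depending only on $\eta$, such that
\[
c_\eta\, n\sqrt\kappa\ \le\ d_M\ \le\ C\,n\sqrt\kappa\qquad\text{whenever } p\ge2+\eta .
\]
\item[(c)] For all $n$ and $\kappa$,
\[
c\big(1+n(1-\kappa)^2\big)\ \le\ n-d_M\ \le\ C\big(1+n(1-\kappa)^2\big).
\]
\end{enumerate}
The upper bounds for $d_M$ come from bounded solutions of Pucci's equation which do not extend.
\end{thmC}

Thus the exponent $p-2$ of \cite{AGV,HL} is too small by a factor of order $\sqrt{\Lambda/\lambda}$, and by no more. For $n=10^4$ and $\kappa=10^{-2}$ it is less than $99$, while (a) gives more than $2800$.

\medskip
\noindent{\bf Note (What is not determined).}
We obtain $d_M$ up to constant factors and not exactly. We also do not find the best dependence of $c_\eta$ on $\eta$ as $\eta\to0$.

\medskip
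Labutin \cite{L1} characterized removable sets for uniformly elliptic equations by a nonlinear capacity. Galise and Vitolo \cite{GV} extended the Riesz bound of \cite{AGV}, for bounded solutions, to degenerate Pucci operators. For the Hessian cones $\Sigma_k$, Labutin \cite{L2} used the divergence structure to describe polar sets exactly by Wolff potentials \cite{HW}. For those cones his dimension $n-2k$ is better than the one in Theorem A. Our potentials are modelled on Wolff's, but need no divergence structure.

Another route to removability goes through $L^q$ estimates and a covering argument, and reaches dimension $n-2q$. Pucci's conjecture on the optimal $q$ was recently proved by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HuW}. The former also found the optimal exponent for the class $\lambda I\le a\le\Lambda I$. It exceeds $n/2$ once $n\ge10$ and $\Lambda/\lambda\ge100$, as one sees by applying Gershgorin's theorem to their tridiagonal matrix, symmetrized, with $d=n$ and $m=\lfloor n/10\rfloor$. In that range the $L^q$ route removes no sets, so Theorem C is not obtainable from it.

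\section{Subequations and Removable Sets}

Let $\cP$ be the cone of positive semidefinite matrices. A {\bf subequation} is a closed, non-empty, proper subset $F\subset\Sym$ with $F+\cP\subset F$. An upper semi-continuous function $u$ is {\bf $F$-subharmonic} if $D^2\varphi(x)\in F$ whenever $\varphi$ is $C^2$ and $u-\varphi$ has local maximum value $0$ at $x$. The dual subequation is $\widetilde F=\{A:-A\notin\Int F\}$. A function $u$ is {\bf $F$-harmonic} if $u$ is $F$-subharmonic and $-u$ is $\widetilde F$-subharmonic.

From now on $M$ is a subequation which is a convex cone. Thus $A\in M$ if and only if $\tr(aA)\ge0$ for all $a\in M^\circ$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Decreasing limits of $F$-subharmonics are $F$-subharmonic. So is the upper semi-continuous regularization of the supremum of a family which is locally bounded above \cite[Theorem 2.6]{HL11}.
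\item[(F2)] If $F$ is $M$-monotone, so is $\widetilde F$ \cite[Corollary 3.5]{HL11}.
\item[(F3)] Let $u,v$ be upper semi-continuous on a closed ball, and respectively $F$- and $\widetilde F$-subharmonic inside. If $u+v\le0$ on the boundary, then $u+v\le0$ inside \cite[Theorem 6.5]{HL09}.
\end{enumerate}

Let $E$ be a closed subset of an open set $X\subset\R^n$, and let $u$ be defined off $E$. The {\bf canonical extension} of $u$ is the upper semi-continuous regularization of the function equal to $u$ off $E$ and to $-\infty$ on $E$.

\begin{definition}\label{def:rem}
The set $E$ is {\bf $M$-removable} if the following hold for each $M$-monotone subequation $F$ and each open $Y\subset X$.
\begin{enumerate}
\item If $u$ is $F$-subharmonic on $Y-E$ and locally bounded above across $E$, then its canonical extension is $F$-subharmonic on $Y$.
\item If $u$ is $F$-harmonic on $Y-E$ and locally bounded across $E$, then it extends to an $F$-harmonic function on $Y$.
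\end{enumerate}
\end{definition}

Part (1) of the following criterion is proved by the argument of \cite[Theorem 6.1]{HL}.

\begin{proposition}\label{prop:polar}
Suppose $E$ has no interior. Suppose that for each ball $B\Subset X$, each compact $K\subset E\cap B$ and each $x_0\in B-K$, there is a decreasing sequence of $C^2$ $M$-subharmonic functions on $B$ whose limit $\psi$ satisfies
\[
\psi\le0,\qquad \psi=-\infty\ \text{ on }K,\qquad \psi(x_0)>-\infty .
\]
Then $E$ is $M$-removable.
\end{proposition}

\begin{proof}
By monotonicity and (F1), adding $\epsilon\psi$ with $\epsilon>0$ preserves $F$-subharmonicity. Fix concentric balls $B'\Subset B\Subset Y$, and let $U$ be the canonical extension of $u$.

(1) Take $K=E\cap\overline{B'}$. Each $U+\epsilon\psi$ is $F$-subharmonic on $B'$, since it has no test functions at points of $E$. The supremum over all $\epsilon$ and all such $\psi$ equals $u$ off $E$ and $-\infty$ on $E$. Now apply (F1).

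(2) Let $V$ be the canonical extension of $-u$. By (1) and (F2), $U$ is $F$-subharmonic and $V$ is $\widetilde F$-subharmonic. Also $U+V\ge0$, with equality off $E$. Let $x_0$ be the center of $B'$ and take $K=E\cap\partial B'$. Then $U+\epsilon\psi+V\le0$ on $\partial B'$, and hence at $x_0$ by (F3). Letting $\epsilon\to0$ gives $U(x_0)=-V(x_0)$. Since $x_0$ is arbitrary, $U=-V$ is $F$-harmonic.
\end{proof}

\begin{remark}\label{rem:riesz}
Let $p=p_M>2$. A compact set $K$ of finite $(p-2)$-measure carries a finite measure $\mu$ such that $|x|^{2-p}*\mu$ is infinite exactly on $K$ \cite[Chapter III]{Lan}. The Hessian of $-(|x|^2+1/j)^{(2-p)/2}$ is a positive multiple of $I-p'P_e$ with $p'\le p$, so it lies in $M$. Convolving these kernels with $\mu$ and applying Proposition \ref{prop:polar}, we see that closed sets of locally finite $(p-2)$-measure are $M$-removable.
\end{remark}

\section{Nonlinear Riesz Potentials}

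Write $|A|$ for the Hilbert--Schmidt norm. All of our explicit bounds come from the following theorem.

\begin{theorem}\label{thm:pot}
Let $\alpha\ge1$ and $\beta>0$. Suppose each ray of $M^\circ$ contains a matrix $a$ with
\begin{equation}\label{eq:norm}
\|a\|\le\alpha^2\qquad\text{and}\qquad|\sqrt a-I|\le\beta .
\end{equation}
If $d=n-(\sqrt2\,\alpha+\beta)^2>0$, then every closed set of locally finite Hausdorff $d$-measure is $M$-removable.
\end{theorem}

Set
\[
\gamma=\frac{\beta}{\sqrt2\,\alpha+\beta},\qquad\theta=1-\gamma,\qquad\epsilon=\frac{\theta}{\alpha^2}<1 .
\]
These are chosen so that
\begin{equation}\label{eq:param}
\frac2\epsilon+\frac{\beta^2}{\gamma}=n-d .
\end{equation}
Given a non-zero, compactly supported, finite measure $\mu\ge0$, define for $t>0$
\begin{align*}
g(z,t)&=\log\int e^{-|z-y|^2/4t}\,d\mu(y),\\
f(x,t)&=\min_{z\in\R^n}\Big\{g(z,t)+\frac{|x-z|^2}{4\gamma t}\Big\},\\
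w(x,t)&=t^{-1-\epsilon d/2}\,e^{\epsilon f(x,t)} .
\end{align*}
The {\bf nonlinear Riesz potential} of $\mu$ is $\int_0^\infty w(x,t)\,dt$.

The passage from $g$ to $f$ is the usual inf-convolution, used as in \cite{LL} on a semiconvex function. The trace inequality \eqref{eq:trace} below is familiar from the distance between Gaussian measures \cite{OP}.

\begin{lemma}\label{lem:super}
The function $w$ is smooth, and $\tr(aD^2w)\le\partial_tw$ for every $a\ge0$ satisfying \eqref{eq:norm}.
\end{lemma}

\begin{proof}
The heat equation gives
\[
\partial_tg=\Delta g+|Dg|^2+\frac n{2t}.
\]
The function $g+|z|^2/4t$ is convex in $z$, being the logarithm of a Laplace transform. Hence
\[
Q:=I+2\gamma t\,D^2g\ \ge\ \theta I .
\]
So the expression defining $f$ is uniformly convex in $z$. Its minimum point is the unique solution of $x=z+2\gamma t\,Dg(z,t)$. This point depends smoothly on $(x,t)$, with $D_xz=Q^{-1}$. Evaluating $g$ and $Q$ there, we get
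\begin{gather*}
Df=Dg=\frac{x-z}{2\gamma t},\qquad D^2f=\frac{I-Q^{-1}}{2\gamma t},\\
\partial_tf=\partial_tg-\gamma|Df|^2=\frac{\tr Q-n}{2\gamma t}+\frac n{2t}+\theta|Df|^2 .
\end{gather*}
Therefore
\begin{align*}
\frac{\partial_tw-\tr(aD^2w)}{\epsilon w}
={}&\frac1{2t}\Big[n-d-\frac2\epsilon+\frac{\tr Q+\tr(aQ^{-1})-n-\tr a}{\gamma}\Big]\\
&+\big\langle(\theta I-\epsilon a)Df,Df\big\rangle .
\end{align*}
The last term is non-negative because $\epsilon\|a\|\le\theta$. Moreover
\begin{equation}\label{eq:trace}
\tr Q+\tr(aQ^{-1})-2\tr\sqrt a=\big|Q^{1/2}-\sqrt a\,Q^{-1/2}\big|^2\ge0 .
\end{equation}
Thus the numerator over $\gamma$ is at least $-|\sqrt a-I|^2\ge-\beta^2$, and the bracket is non-negative by \eqref{eq:param}.
\end{proof}

\begin{lemma}\label{lem:wolff}
One has $\ \log\mu\big(B(x,\sqrt t)\big)-\dfrac1{4\theta}\le f(x,t)\le g(x,t)$.
\end{lemma}

\begin{proof}
For the upper bound take $z=x$. For the lower bound put $s=|x-z|/\sqrt t$. Then $g(z,t)\ge\log\mu(B(x,\sqrt t))-(s+1)^2/4$, and the minimum over $s$ of $s^2/\gamma-(s+1)^2$ is $-1/\theta$.
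\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
Let $K$ be a non-empty compact set of finite $d$-measure. For $j=1,2,\dots$ choose finite covers of $K$ by open balls $B(x_{ij},r_{ij})$ with centers in $K$, such that
\[
\sup_j\sum_ir_{ij}^d<\infty\qquad\text{and}\qquad\max_ir_{i,j+1}<\tfrac12\min_ir_{ij}.
\]
Since $\epsilon<1$, the measure $\mu=\sum_jj^{-1/\epsilon}\sum_ir_{ij}^d\,\delta_{x_{ij}}$ is finite. Let $\psi=-\int_0^\infty w\,dt$.

The upper bound in Lemma \ref{lem:wolff} shows that $\psi$ is finite off $K$. If $x\in B(x_{ij},r_{ij})$, the lower bound gives $w(x,t)\ge c'/(jt)$ for $r_{ij}^2\le t\le4r_{ij}^2$, with $c'>0$ independent of $i$ and $j$. These intervals are disjoint for different $j$. Hence $\psi=-\infty$ on $K$.

Matrices satisfying \eqref{eq:norm} have $\tr a\ge(\sqrt n-\beta)^2>0$. Put
\[
\psi_j(x)=-\int_{1/j}^jw(x,t)\,dt+\frac{\mu(\R^n)^\epsilon\, j^{-1-\epsilon d/2}}{2(\sqrt n-\beta)^2}\,|x|^2 .
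\]
By Lemma \ref{lem:super}, for all such $a$,
\[
\tr(aD^2\psi_j)\ge w(x,1/j)-w(x,j)+\mu(\R^n)^\epsilon j^{-1-\epsilon d/2}\ge0 .
\]
So the $\psi_j$ are smooth and $M$-subharmonic, and they decrease to $\psi$. Proposition \ref{prop:polar} applies.
\end{proof}

\section{The Square-Root Characteristic}\label{sec:rho}

\begin{proof}[Proof of Theorem A]
If $\rho=n$, then $M^\circ$ is the ray through $I$ and $d=p-2$, so Remark \ref{rem:riesz} applies. Otherwise normalize each non-zero $a\in M^\circ$ by $\tr a=\rho$. Then $\|a\|\le\rho/p$ and $\tr\sqrt a\ge\rho$. Hence
\[
|\sqrt a-I|^2=\rho-2\tr\sqrt a+n\le n-\rho .
\]
Apply Theorem \ref{thm:pot} with $\alpha=\sqrt{\rho/p}$ and $\beta=\sqrt{n-\rho}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem B]
Here $n/p\le p$ and $p\ge3$. Theorem A and Remark \ref{rem:riesz} give
\[
d_M\ge\max\big\{\rho/3-2\sqrt{2\rho p},\ p/3\big\}.
\]
The first term is at least $\rho/6$ if $\rho\ge288p$. Otherwise the second is at least $\rho/864$.
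\end{proof}

Since $a\mapsto\tr\sqrt a$ is concave, $\rho_M$ can be computed on any compact set of non-zero generators of $M^\circ$.

\begin{example}[Degenerate Pucci cones]
Let $M^\circ$ be generated by the matrices of rank $m$ whose non-zero eigenvalues lie in $[\kappa,1]$. Here the bound of \cite{GV} is $p_M-2=\kappa(m-1)-1$. Summing $(\sqrt{a_i}-\sqrt\kappa)(1-\sqrt{a_i})\ge0$ over the non-zero eigenvalues gives
\[
(1+\sqrt\kappa)\tr\sqrt a\ge\tr a+m\sqrt\kappa\ge2(m\sqrt\kappa\,\tr a)^{1/2}.
\]
Also $\rho_M/p_M\le1/\kappa$. So for fixed $\kappa$, Theorem A yields
\[
d_M\ge\frac{4\sqrt\kappa}{(1+\sqrt\kappa)^2}\,m-O(\sqrt n).
\]
\end{example}

\begin{example}[The range in Theorem B]\label{ex:range}
Let $3\le k\le n/2$. Let $M^\circ$ be generated by the matrices with $k$ eigenvalues $1$ and $n-k$ eigenvalues $1/(2(n-k))$. Then $p_M=k+\frac12$ and $\rho_M\ge n/(4k+2)$.

Write $x'$ for the first $n-k+1$ coordinates. Where $x'\neq0$, the Hessian of $|x'|^{1/2}$ is orthogonal to one of the generators, so $-|x'|^{1/2}$ is $\widetilde M$-subharmonic there. It is not so at $x'=0$, as the test function $-|x'|^2$ shows. Thus $d_M\le k-1$, and $d_M/\rho_M\to0$ if $k/\sqrt n\to0$.
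\end{example}

\section{Sets Hit by Martingales Are Not Removable}

Martingales will be continuous. We say that $\xi$ has {\bf covariance} $a_t$ if $d\langle\xi\rangle_t=a_t\,dt$, where $a_t$ is a bounded matrix-valued process.

\begin{proposition}\label{prop:hit}
Let $(\xi_t)_{0\le t\le T}$ be a non-constant martingale with $\xi_0=0$ and covariance in $M^\circ$. Suppose $\xi_T$ lies almost surely in a Borel set $Z$. Then $Z$ contains a compact set $K$ for which Definition \ref{def:rem}(1) fails with $F=\widetilde M$. If $M$ is a Pucci cone, then part (2) fails as well, with $F=M$.
\end{proposition}

\begin{proof}
Choose a compact $K\subset Z-\{0\}$ and a ball $B=B(0,R)\supset K$ such that, with probability $\pi>0$, the path stays in $B$ and ends in $K$. Let $\mathcal S$ be the family of functions $u$, smooth and $M$-subharmonic near $\overline B$, with $u<0$ on $\overline B$ and $u<-1$ on $K$. Set $h=\sup\mathcal S$. It is lower semi-continuous and $-1\le h\le0$.

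It\^o's formula, stopped at $\partial B$, gives $h(0)\le-\pi$. The functions $N(|x|^2-R^2)-\delta$, with $N$ large and $\delta>0$, show that $h\to0$ at $\partial B$.

We claim that $-h$ is $\widetilde M$-subharmonic on $B-K$. If not, there are a ball $B'\Subset B-K$ with center $x_1$ and a quadratic $\varphi$ with $D^2\varphi\in M$, such that $\varphi(x_1)=h(x_1)$ and $\varphi<h$ on $\partial B'$. A regularized maximum of two smooth $M$-subharmonic functions is $M$-subharmonic, since its Hessian dominates a convex combination of theirs. So by compactness there are $u\in\mathcal S$ and $\delta>0$ with $u>\varphi+2\delta$ on $\partial B'$. Inside $B'$, replace $u$ by a regularized maximum of $u$ and $\varphi+\delta$. The result is negative by the maximum principle, so it lies in $\mathcal S$. It exceeds $h$ at $x_1$, which is a contradiction.

The function $-h$ tends to $0$ at $\partial B$ and is positive at $0$. By (F3) it has no $\widetilde M$-subharmonic extension to $B$.

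Now let $M$ be a Pucci cone and $B'\Subset B-K$ a ball. For $u\in\mathcal S$ with $u\ge-2$, let $\hat u$ be the $M$-harmonic function on $B'$ with the boundary values of $u$. By (F3), $u\le\hat u\le h$. Thus $h=\sup\hat u$ on $B'$. The $\hat u$ are locally equicontinuous by the Krylov--Safonov estimate \cite[Chapter 4]{CC}. So $h$ is continuous off $K$, and it is $M$-harmonic there by (F1).
\end{proof}

\section{Invariant Cones}

To apply Proposition \ref{prop:hit} we need a martingale which ends in a small set. The idea is to round off the noise of each time period during the next one. Rounding a $k\times k$ matrix to a matrix of rank one costs entropy $k$ rather than $k^2$. We write $H$ for Shannon entropy.

\begin{lemma}\label{lem:round}
Let $G$ be a $k\times k$ matrix of independent standard Gaussians. There is a martingale $(Y_t)_{0\le t\le1}$ in $\R^{k\times k}$ with $Y_0=G$ and with covariance $c_t$ satisfying
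\[
\|c_t\|\le Ck^2,\qquad\tr c_t\le Ck^3,
\]
such that $Y_1$ takes countably many values and $H(Y_1)\le Ck$.
\end{lemma}

\begin{proof}
We first describe how to \emph{round} a real random variable $x$ in unit time. Start a Brownian motion at $x$. During the period $[1-2^{-j},1-2^{-j-1})$, $j\ge0$, stop it as soon as it lies in $2^{-j}\mathbb Z$. It never leaves $[\lfloor x\rfloor,\lfloor x\rfloor+1]$. In each period it stops with conditional probability at least $c$, so the index $J$ of the last period has an exponential tail. Given $\lfloor x\rfloor$ and $J$, the final value $\hat x$ has at most $2^J+1$ possibilities. Hence
\begin{equation}\label{eq:ent}
H(\hat x)\le H(\lfloor x\rfloor)+C\le C\log(2+\EE|x|).
\end{equation}
We construct $Y$ in two stages of unit length, and then double the speed.

\emph{Stage 1.} If $\|G\|>3\sqrt k$, do nothing. Otherwise let $u_t$ be a Brownian motion in $\R^k$ starting at $0$, and put
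\[
Y_t=\big(u_tu_t^T+(1-t)I\big)G,
\]
stopped when $|u_t|=2\sqrt k$. Then $dY=(du\,u^T+u\,du^T)G$. So $Y$ is a martingale, and its covariance has rank at most $k$ and norm at most $(12k)^2$.

Call the outcome \emph{good} if $\|G\|\le3\sqrt k$ and no stopping occurred. By Gaussian concentration \cite[Chapters 5 and 7]{V} and L\'evy's maximal inequality, the probability $\pi$ of a bad outcome is at most $Ce^{-ck}$.

\emph{Stage 2.} After a good outcome the current value is $\sqrt k\,uv^T$, where $u=u_1$ and $v=G^Tu/\sqrt k$. Here $|u|\le2\sqrt k$ and $|v|\le6\sqrt k$. Round the $2k$ coordinates of $u$ and $v$ with independent Brownian motions, and keep $Y=\sqrt k\,uv^T$. This is a martingale. Both vectors keep length at most $7\sqrt k$, so the covariance has rank at most $2k$ and norm at most $Ck^2$. By \eqref{eq:ent} and concavity of the logarithm, the entropy of the final value, given a good outcome, is at most $Ck$.

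After a bad outcome, round the $k^2$ entries of $Y$ independently. The covariance is then at most $I$. At the end of Stage 1 each entry has mean absolute value at most $Ck$. So bad outcomes contribute at most $C\pi k^2\log(2+Ck/\pi)\le C$ to the entropy.
\end{proof}

\begin{lemma}\label{lem:block}
There is an absolute constant $C_0$ with the following property. For all positive integers $k$ and $b\le k^2$ there is a martingale in $\R^b$, defined on $[0,4/3]$ and starting at $0$, with covariance $I+c_t$, where
\[
0\le c_t\le C_0k^2I,\qquad\tr c_t\le C_0k^3 .
\]
Its final value is $\sum_{j\ge0}2^{-j}Q_j$, where the $Q_j$ are independent, identically distributed, integrable and discrete, with $H(Q_j)\le C_0k$.
\end{lemma}

\begin{proof}
By projecting, we may take $b=k^2$. Divide the time interval into consecutive periods of lengths $4^{-j}$, $j\ge0$. Let $W$ be a Brownian motion in $\R^{k\times k}$, and let $2^{-j}G_j$ be its increment over period $j$. Apply Lemma \ref{lem:round} to each $G_j$, with independent auxiliary randomness, to obtain $Y^j$. During period $j+1$, add to $W$ the increments of $2^{-j}Y^j$, with time rescaled linearly. This adds four times the covariance of $Y^j$. The final value is
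\[
\sum_j2^{-j}G_j+\sum_j2^{-j}(Y^j_1-G_j)=\sum_j2^{-j}Y_1^j .\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem B]
Choose $a\in M^\circ$ attaining $\rho=\rho_M$, with $\tr a=1$ and eigenvalues $a_1\ge\dots\ge a_n$. Then $\sum\sqrt{a_i}=\sqrt\rho$, and so $a_i\le\rho/i^2$. Let
\[
m=\lceil L(\rho+\sqrt n)\rceil,
\]
where $L$ is a large absolute constant. If $m\ge n$, apply Proposition \ref{prop:hit} to Brownian motion, noting that $I\in M^\circ$ by invariance. So assume $m<n$.

\emph{Step 1. (The martingale).} For $l\ge0$ with $2^lm<n$, put
\[
I_l=\{i\le n:\ 2^lm<i\le2^{l+1}m\},\qquad s_l=(3m\,a_{2^lm})^{1/2}\le\sqrt{3/L}.
\]
Since the $a_i$ decrease, $\sum_l2^lm\sqrt{a_{2^lm}}\le2\sqrt\rho$. Therefore
\begin{equation}\label{eq:sums}
\sum_l|I_l|s_l\le\frac{4m}{\sqrt L},\qquad\sum_l\sqrt{|I_l|}\le4\sqrt n\le\frac{4m}L .
\end{equation}
Let $k_l$ be the largest integer with $k_l^2\le|I_l|$ and $s_l^2(1+C_0k_l^2)\le1$. For large $L$ we have $k_l\ge1$ and $1/k_l\le C(s_l+|I_l|^{-1/2})$. Split $I_l$ into $N_l\le2|I_l|/k_l^2$ blocks of size at most $k_l^2$. By \eqref{eq:sums},
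\begin{equation}\label{eq:cost}
\sum_lN_lk_l\le\frac{Cm}{\sqrt L}\le m .
\end{equation}
Let $\xi$ be a standard Brownian motion in the first $m$ coordinates. In each block of $I_l$, let it be $s_l$ times the martingale of Lemma \ref{lem:block} with $k=k_l$. All these components are taken independent.

\emph{Step 2. (The covariance lies in $M^\circ$).} Let $b$ be the covariance of $\xi$ at a given time, with eigenvalues $b_1\ge\dots\ge b_n$. Then $b\le I$ and $b_1=\dots=b_m=1$. By \eqref{eq:sums} and \eqref{eq:cost},
\[
\tr b\le m+\sum_l|I_l|s_l^2+\sum_lN_l\,C_0s_l^2k_l^3\le3m .
\]
Also $b$ dominates the diagonal matrix with entries $1$ in the first $m$ places and $s_l^2$ on $I_l$. So for $i\in I_l$ we have $b_i\ge s_l^2\ge(\tr b)\,a_i$. It follows that
\[
b_1+\dots+b_j\le(\tr b)(a_1+\dots+a_j)
\]
for $j\ge m$. This also holds for $j<m$, because on $0\le j\le m$ the left side is linear and the right side is concave. Thus the eigenvalues of $b/\tr b$ are majorized by those of $a$, and so they are a convex combination of permutations of them. By invariance and convexity, $b\in M^\circ$.

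\emph{Step 3. (The dimension).} The last $n-m$ coordinates of the final value have the form $\sum_j2^{-j}Q_j$. Here the $Q_j$ are independent, identically distributed and integrable, with entropy $H\le C_0m$ by \eqref{eq:cost}.

Almost surely, for all large $N$, we have $|Q_N|\le N$, and the word $(Q_0,\dots,Q_{N-1})$ has probability at least $e^{-N(H+1)}$. The latter is the law of large numbers. So for all large $N$ the sum lies in a fixed union of at most $e^{N(H+1)}$ balls of radius $N^22^{-N}$. It therefore lies in a countable union of compact sets of upper box dimension at most $(H+1)/\log2$.

Hence $\xi$ ends in a Borel set of Hausdorff dimension at most $m+(H+1)/\log2\le Cm$. Proposition \ref{prop:hit} gives the first assertion of Theorem B. If $p_M\ge\sqrt n$, then $\rho\ge\sqrt n$, and so $d_M\le C\rho$.
\end{proof}

\section{Uniformly Elliptic Subequations}

We now prove Theorem C, apart from one range which is treated in Section \ref{sec:low}. The cone $M^\circ$ consists of the multiples of the matrices $\kappa I\le a\le I$.

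\begin{proof}[Proof of (a)]
Multiply these matrices by $4/(1+\sqrt\kappa)^2$. Then \eqref{eq:norm} holds with
\begin{equation}\label{eq:pucci}
\alpha=\frac2{1+\sqrt\kappa},\qquad\beta=\sqrt n\;\frac{1-\sqrt\kappa}{1+\sqrt\kappa}.
\end{equation}
Factoring $n-(\sqrt2\alpha+\beta)^2$ gives the stated $d$, and Theorem \ref{thm:pot} applies.
\end{proof}

\begin{proof}[Proof of (b)]
Since $p>2$ we have $n\kappa>1$, so $\sqrt n\le n\sqrt\kappa$. Take $a$ with $m=\lceil n\sqrt\kappa\rceil$ eigenvalues equal to $1$ and the rest equal to $\kappa$. Then $\rho_M\le(2m)^2/m\le8n\sqrt\kappa$, and the upper bound follows from Theorem B.

If $p\ge4$, then $n\kappa\ge3$ and (a) gives $d_M\ge n\sqrt\kappa/6$. If $2+\eta\le p<4$, then $n\sqrt\kappa\le2\sqrt n$. In this case $M$ contains the Pucci cone of characteristic $2+\eta$, and the lower bound follows from Theorem \ref{thm:low} applied to that cone.
\end{proof}

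\begin{proof}[Proof of (c)]
By Theorem \ref{thm:pot} and \eqref{eq:pucci},
\[
n-d_M\le(\sqrt2\alpha+\beta)^2\le16+2n(1-\kappa)^2 .
\]
The function $|x_1|$ shows that $n-d_M\ge1$. It remains to prove that $n-d_M\ge cn\tau^2$, where
\[
\tau=\frac{1-\kappa}{2(1+\kappa)}\le\frac12 .
\]
We use a scalar diffusion with a singular final distribution. The first such examples are due to Fabes and Kenig \cite{FK}.

Fix a large absolute integer $L\ge3$, and let $s\in(0,1/L]$ denote the time remaining. Let $\xi$ start at $0$. While $s$ lies in $J_m=(L^{-2m-1},L^{-2m+1}]$, $m\ge1$, let $\xi$ solve
\[
d\xi=\sqrt{2a}\,dW,\qquad a=1-\tau\cos(L^m\xi).
\]
Call its final value $\xi_*$. It\^o's formula for $e^{-L^{2m}s}\cos(L^m\xi)$ gives
\[
\cos(L^m\xi_*)=e^{-L^{2m-1}}+R_m+\int L^{2m}e^{-L^{2m}s}(1-a)\cos(L^m\xi)\,ds,
\]
where $R_m=-\int L^me^{-L^{2m}s}\sin(L^m\xi)\,d\xi$.

The stochastic integral $R_1+\dots+R_N$ has quadratic variation at most
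\[
3\sum_{m,m'\le N}\frac{L^{m+m'}}{L^{2m}+L^{2m'}}\le CN .
\]
By the exponential martingale inequality it is almost surely $o(N)$.

In the $ds$-integral, the part outside $J_m$ is at most $\tau(L^{-1}+e^{-L})$ in absolute value. The part over $J_m$ equals $\tau A_m$, where
\[
A_m=\int_{J_m}L^{2m}e^{-L^{2m}s}\cos^2(L^m\xi)\,ds\in[0,1].
\]
Condition on the past before $J_m$, and measure time in units of $L^{-2m}$. Since $(\cos^2)''=2-4\cos^2$ and $\frac12\le a\le\frac32$, the mean $y$ of $\cos^2(L^m\xi)$ satisfies $y'\ge1-6y$. So $y\ge1/7$ when $1\le L^{2m}s\le2$. The conditional mean of $A_m$ is therefore at least $c_0=(e^{-1}-e^{-2})/7$.

Choose $L$ with $L^{-1}+e^{-L}\le c_0/2$, and put $\theta=c_0\tau/6$. By the strong law for bounded martingale differences, almost surely
\[
T_N(\xi_*):=\sum_{m=1}^N\cos(L^m\xi_*)\ \ge\ 2\theta N\qquad\text{for all large }N .
\]

The Riesz product $\prod_{m\le N}(1+\theta\cos L^mx)$ has mean $1$ and is at least $\exp(\theta T_N-\theta^2N)$. Also $T_N$ varies by at most $2$ over a distance $L^{-N}$. So the $L^{-N}$-neighborhood of $\{T_N\ge2\theta N\}$ has measure at most $Ce^{-\theta^2N}$ in each period. Thus $\xi_*$ lies in a countable union of compact sets of upper box dimension at most $1-\theta^2/\log L$.

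Now take $n$ independent copies of $\xi$. The covariance lies in $M^\circ$ because $(1-\tau)/(1+\tau)\ge\kappa$. The final value lies in a Borel set of dimension at most $n(1-c\tau^2)$. Apply Proposition \ref{prop:hit}.
\end{proof}

\section{Pucci Cones with Characteristic Close to Two}\label{sec:low}

The potentials of Section 3 require $n\kappa>2$. A different argument reaches every $p>2$.

\begin{theorem}\label{thm:low}
For each $p\in(2,4]$ there is $c(p)>0$ such that, in every dimension $n$, the Pucci cone $M$ of Riesz characteristic $p$ satisfies $d_M\ge c(p)\sqrt n$.
\end{theorem}

Fix $p=\kappa(n-1)+1$ and put $q=(p+2)/2$. A martingale is {\bf admissible} if its covariance satisfies $\kappa I\le a_t\le I$; its starting point is arbitrary. The Gaussian width of a compact set $K$ is
\[
\omega(K)=\EE\max_{y\in K}\langle g,y\rangle,
\]
where $g$ is a standard Gaussian vector. The first lemma says that a convex set of small width is almost as hard to approach as a point.

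\begin{lemma}\label{lem:convex}
There are $c_1,C_1>0$, depending only on $p$, such that the following holds. If $K$ is compact and convex, $h>0$ and $\omega(K)\le c_1h\sqrt n$, then every admissible $\xi$ satisfies
\[
\int_1^2\PP\big(\dist(\xi_t,K)\le h\big)\,dt\le C_1h^q .
\]
\end{lemma}

\begin{proof}
Put $\sigma=h/\sqrt n$ and $\phi(x)=\EE\dist(x+\sigma g,K)^2$. This function is smooth and positive. If $\Pi$ is the nearest point map of $K$, Gaussian integration by parts gives
\[
\tfrac12\Delta\phi=n-\sigma^{-1}\EE\langle g,\Pi(x+\sigma g)\rangle\ge(1-c_1)n .
\]
For $b\ge0$ the function $\ell=\sqrt{\phi+b}$ is convex and $1$-Lipschitz, being an $L^2$-norm of non-negative functions with these properties. So for $\kappa I\le a\le I$,
\[
\ell\tr(aD^2\ell)\ge\kappa\,\ell\Delta\ell\ge\kappa(n-1-c_1n)\ge(p-1)(1-2c_1).
\]
Let $\delta=(p-q)/2$, and choose $c_1$ with $2c_1(p-1)=\delta$. Then
\[
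\tr(aD^2\ell^{2-q})=(q-2)\ell^{-q}\big[(q-1)\langle aD\ell,D\ell\rangle-\ell\tr(aD^2\ell)\big]\le-(q-2)\delta\,\ell^{-q}.
\]
Now let $b=\frac\delta2(1-t)_+$. The positive process $\ell^{2-q}(\xi_t,t)$ starts at a value at most $(\delta/2)^{1-q/2}$. Its drift is non-positive for $t<1$, and is at most $-\frac12(q-2)\delta\,\phi(\xi_t)^{-q/2}$ for $t>1$. Hence $\EE\int_1^2\phi(\xi_t)^{-q/2}dt$ is bounded in terms of $p$. Finally, $\phi(x)\le4h^2$ when $\dist(x,K)\le h$.
\end{proof}

\begin{lemma}\label{lem:occ}
There are $c_2,r,\zeta\in(0,1)$, depending only on $p$, such that the following holds. If $1\le d\le c_2\sqrt n$, $N\ge1$, and $S\subset\R^n$ has at most $r^{-dN}$ points, then every admissible $\xi$ satisfies
\[
\int_3^4\PP\big(\dist(\xi_t,S)\le r^N\big)\,dt\le12\,r^{(2+\zeta)N}.
\]
\end{lemma}

\begin{proof}
Choose $\epsilon,\zeta\in(0,1)$ with $2+\zeta<q(1-3\epsilon)$. The number $r\le1/3$ will be fixed in Step 4. Put
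\[
L=\log\frac1r,\qquad R=1+\frac{8\sqrt{dL}}\epsilon,\qquad A=1+\frac{8\sqrt L}\epsilon,\qquad J=\frac{4dL}\epsilon .
\]

Let $t_0$ be uniform on $[0,4]$. For $0\le k<N$ let $t_{k+1}=t_k+s_kr^{2k}$, with $s_k$ uniform on $[1,2]$. These variables are independent of each other and of $\xi$. Write $x_k=\xi_{t_k}$. Since $t_N-t_0<3$, the density of $t_N$ on $[3,4]$ is $1/4$. So it suffices to prove
\[
\PP\big(\dist(x_N,S)\le r^N\big)\le3r^{(2+\zeta)N}.
\]

Suppose that $e_0,\dots,e_N$ are vectors of length at most $1$, with $e_k$ determined by the past up to time $t_k$. Given the times, $\sum_kr^{-k}\langle x_k-x_N,e_k\rangle$ is a stochastic integral whose integrand has length at most $2r^{-j}$ on $[t_j,t_{j+1}]$. Its quadratic variation is at most $8N$. Hence, for $\nu>0$,
\begin{equation}\label{eq:gauss}
\PP\Big(\sum_kr^{-k}\langle x_k-x_N,e_k\rangle\ge\nu N\Big)\le e^{-\nu^2N/16}.
\end{equation}

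\emph{Step 1. (Far indices).} Call $k<N$ \emph{far} for $y\in S$ if $|x_k-y|>Rr^k$. Let $e_k$ be the direction of $x_k-y$ for far $k$, and $0$ otherwise. If $|x_N-y|\le r^N$, each far index contributes at least $R-1$ to the sum in \eqref{eq:gauss}. So the probability that $|x_N-y|\le r^N$ and $y$ has at least $\epsilon N$ far indices is at most $r^{4dN}$. The probability that this happens for some $y\in S$ is at most $r^{3N}$.

\emph{Step 2. (Crowded indices).} Let $n_y(s)$ be the number of points of $S$ in the closed ball of radius $s$ about $y$. Call $k<N$ \emph{crowded} for $y\in S$ if
\[
n_y(4Rr^k)>e^{2^iJ}\,n_y(2^{-i}Rr^k)\qquad\text{for some integer } i\ge1 .
\]
For fixed $i$, the intervals $(2^{-i}Rr^k,4Rr^k]$ overlap at most $i+2$ times. So
\[
\sum_k\log\frac{n_y(4Rr^k)}{n_y(2^{-i}Rr^k)}\le(i+2)\log|S|\le(i+2)dLN .
\]
Hence each $y$ has at most $\sum_i(i+2)2^{-i}dLN/J=\epsilon N$ crowded indices.

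Let $S_k$ be the set of $y\in S$ for which $k$ is neither far nor crowded, and let $K_k$ be its convex hull. It is determined by $x_k$. For $y\in S_k$ and $i\ge1$,
\[
\overline B(y,2^{-i}Rr^k)\subset\overline B(x_k,2Rr^k)\subset\overline B(y,4Rr^k).
\]
So the first ball contains at least the fraction $e^{-2^iJ}$ of the points of $S$ in the second. Therefore $S_k$ can be covered by $e^{2^iJ}$ balls of radius $2^{1-i}Rr^k$.

Dudley's inequality \cite[Theorem 8.1.3]{V} bounds the width by $C\int_0^\infty\sqrt{\log\mathcal N(s)}\,ds$, where $\mathcal N(s)$ is the covering number at radius $s$. Since $S_k$ has diameter at most $2Rr^k$, we get, when $S_k\ne\emptyset$,
\begin{equation}\label{eq:width}
\omega(K_k)=\omega(S_k)\le CR\sqrt J\,r^k\le C\epsilon^{-3/2}dL\,r^k .
\end{equation}

\emph{Step 3. (Misses).} An index $k<N$ with $K_k\neq\emptyset$ is a \emph{hit} if $\dist(x_{k+1},K_k)\le Ar^{k+1}$, and a \emph{miss} otherwise.

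Fix a set $\mathcal I$ of at least $\epsilon N$ indices. For each miss $k\in\mathcal I$, let $e_{k+1}$ be the direction from the nearest point of $K_k$ to $x_{k+1}$. Set the remaining vectors equal to $0$. If such a $k$ also satisfies $\dist(x_N,K_k)\le r^N$, then by convexity it contributes at least $A-1$ to the sum in \eqref{eq:gauss}. So the probability that every $k\in\mathcal I$ is a miss with $\dist(x_N,K_k)\le r^N$ is at most $r^{4N}$. The probability that this happens for some $\mathcal I$ is at most $2^Nr^{4N}\le r^{3N}$.

\emph{Step 4. (Hits).} Suppose $|x_N-y|\le r^N$ for some $y\in S$, and that the events of Steps 1 and 3 do not occur. Then $y\in K_k$ for at least $(1-2\epsilon)N$ indices, and fewer than $\epsilon N$ of these are misses. So there are at least $(1-3\epsilon)N$ hits.

Since $A$ grows only like $\sqrt{\log(1/r)}$, we can fix $r=r(p)$ so small that
\[
2\big(C_1(Ar)^q\big)^{1-3\epsilon}\le r^{2+\zeta}.
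\]
Then fix $c_2=c_2(p)$ so small that \eqref{eq:width} gives $\omega(r^{-k}K_k)\le c_1Ar\sqrt n$. Apply Lemma \ref{lem:convex}, with $h=Ar$, to the admissible martingale $s\mapsto r^{-k}\xi_{t_k+sr^{2k}}$. It shows that, given the past up to time $t_k$, the index $k$ is a hit with probability at most $C_1(Ar)^q$. Summing over sets of indices, the probability of at least $(1-3\epsilon)N$ hits is at most $r^{(2+\zeta)N}$. Together with Steps 1 and 3 this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Put $d=c_2\sqrt n$. If $d<1$, then $d_M\ge p-2\ge(p-2)c_2\sqrt n$ by Remark \ref{rem:riesz}. So assume $d\ge1$, and let $E$ be a closed set of dimension less than $d$. Take $B$, $K$ and $x_0$ as in Proposition \ref{prop:polar}. Below, $C'$ may depend on these and on $n$ and $p$.

Let $N_0$ be large. Since $K$ has $d$-measure zero, it can be covered by finitely many balls $B(y,r^N/4)$, with $N\ge N_0$ and $y\in S_N\subset K$, where $|S_N|\le r^{-dN}$. Choose a smooth function $0\le\chi_N\le1$ which equals $1$ within distance $r^N/2$ of $S_N$ and vanishes beyond distance $r^N$. Solve
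\[
\tfrac12\max_{\kappa I\le a\le I}\tr(aD^2v_N)=-r^{-2N}\chi_N\ \text{ in }B,\qquad v_N=0\ \text{ on }\partial B .
\]
By the Evans--Krylov theory \cite[Chapters 6, 8 and 9]{CC}, the solution lies in $C^2(B)\cap C(\overline B)$. It is non-negative, and $-v_N$ is $M$-subharmonic. For $y\in S_N$, comparison on $B(y,r^N/2)$ with $\frac1n(\frac14-r^{-2N}|x-y|^2)$ gives
\begin{equation}\label{eq:below}
v_N\ge\frac1{6n}\qquad\text{on }B(y,r^N/4).
\end{equation}

Given $\delta>0$, a partition of unity provides a smooth field $\kappa I\le a(x)\le I$ on $B$ with $\frac12\tr(aD^2v_N)\ge-r^{-2N}\chi_N-\delta$. Let $\xi$ be a Brownian motion from the center of $B$ until time $3$. Let it then solve $d\xi=\sqrt{a(\xi)}\,dW$ until the first time $T\ge3$ at which it is not in $B$, and continue as a Brownian motion afterwards. This martingale is admissible, and $\EE T\le C'$.

Extend $v_N$ by zero. Use It\^o's formula, and apply Lemma \ref{lem:occ} conditionally at each integer time $j$. This gives
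\begin{align*}
\EE\,v_N(\xi_3)&\le r^{-2N}\sum_{j\ge0}\EE\Big[\mathbf 1_{\{T>j\}}\int_{j+3}^{j+4}\chi_N(\xi_t)\,dt\Big]+C'\delta\\
&\le C'r^{\zeta N}+C'\delta .
\end{align*}
The density of $\xi_3$ is bounded below on $B$, so letting $\delta\to0$ yields $\int_Bv_N\le C'r^{\zeta N}$. For large $N_0$, the function $v_N$ solves the homogeneous equation on a fixed ball about $x_0$. The Harnack inequality \cite[Theorem 4.3]{CC} then gives $v_N(x_0)\le C'r^{\zeta N}$.

By \eqref{eq:below}, the finite sum $V_{N_0}=6n\sum_Nv_N$ is at least $1$ on $K$. Also $V_{N_0}(x_0)\le C'r^{\zeta N_0}$. Hence $\psi=-\sum_{N_0}V_{N_0}$, summed over all large $N_0$, satisfies the hypotheses of Proposition \ref{prop:polar}. So $E$ is $M$-removable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} M. E. Amendola, G. Galise and A. Vitolo, \emph{Riesz capacity, maximum principle, and removable sets of fully nonlinear second-order elliptic operators}, Differential Integral Equations \textbf{26} (2013), 845--866.

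\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, 1995.

\bibitem{CTW} S. Chen, N. S. Trudinger and X.-J. Wang, \emph{Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients}, arXiv:2610.23596.

\bibitem{FK} E. B. Fabes and C. E. Kenig, \emph{Examples of singular parabolic measures and singular transition probability densities}, Duke Math. J. \textbf{48} (1981), 845--856.

\bibitem{GV} G. Galise and A. Vitolo, \emph{Removable singularities for degenerate elliptic Pucci operators}, arXiv:1609.05810.

\bibitem{HL09} F. R. Harvey and H. B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009), 396--443.

\bibitem{HL11} F. R. Harvey and H. B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds}, J. Differential Geom. \textbf{88} (2011), 395--482.

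\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{Removable singularities for nonlinear subequations}, arXiv:1303.0437.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983), 161--187.

\bibitem{HuW} J.-Y. Hung and N. Wu, \emph{Sharp $L^q$ estimate of adjoint problem and Pucci conjecture}, arXiv:2610.19633.

\bibitem{L1} D. A. Labutin, \emph{Removable singularities for fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. \textbf{155} (2000), 201--214.

\bibitem{L2} D. A. Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002), 1--49.

\bibitem{Lan} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, New York, 1972.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

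\bibitem{OP} I. Olkin and F. Pukelsheim, \emph{The distance between two random vectors with given dispersion matrices}, Linear Algebra Appl. \textbf{48} (1982), 257--263.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge Univ. Press, Cambridge, 2018.

\end{thebibliography}

\end{document}
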